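\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark.}}{\end{trivlist}}
\newenvironment{remarks}{\begin{trivlist}\item[]{\bf Remarks.}}{\end{trivlist}}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof.}}{\hfill$\Box$\end{trivlist}}
\newcommand{\me}{{\mathbb E}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{A FELLER TEST FOR THE BLOCK COUNTING PROCESS OF EXCHANGEABLE
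COALESCENTS WITH FRAGMENTATION}

\begin{abstract}
Necessary and sufficient conditions are given for an exchangeable
fragmentation-coalescence process to come down from infinity and for its block
counting process to explode. They take the form of Feller's boundary test, with
a scale function and a speed measure defined by triangular recursions. The
fragmentation is arbitrary. The mergers may be those of any $\Lambda$-coalescent
with $\Lambda(\{1\})=0$ or, more generally, of any regular $\Xi$-coalescent that
cannot jump from infinitely many to finitely many blocks. Without fragmentation
one recovers Schweinsberg's criterion. The test decides critical cases that lie
outside the known sufficient conditions. Its proof rests on a comparison,
uniform in the fragmentation, with a Markov chain that loses one block at a
time. Under regular variation the comparison also yields an explicit small-time
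limit law for the number of blocks.

\vspace{2mm}

\noindent Keywords: block counting process; boundary classification; coming down
from infinity; explosion; fixation line; fragmentation-coalescence process;
moment duality

\vspace{2mm}

\noindent Running head: A Feller test for coalescents with fragmentation

\vspace{2mm}

\noindent 2020 Mathematics Subject Classification: Primary 60J90; 60J50
Secondary 60J27; 92D15
\end{abstract}

\subsection{Introduction}\label{intro}

The genealogy of a large neutral population is commonly modelled by an
exchangeable coalescent, a random partition of $\nz:=\{1,2,\ldots\}$ whose blocks
merge as time passes. The general model is the $\Xi$-coalescent \cite{schxi}. If
only one group of blocks can merge at a time, one obtains the
$\Lambda$-coalescents of Pitman \cite{pitman} and Sagitov \cite{sagitov}.

A basic question is whether infinitely many blocks are reduced to finitely many
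in finite time. Schweinsberg \cite{schcdi} proved that a $\Lambda$-coalescent with
$\Lambda(\{1\})=0$ comes down from infinity in this sense if and only if
$\sum_{n\ge2}1/\Phi(n)<\infty$. Here $\Phi(n)$ is the mean rate at which the
number of blocks decreases when there are $n$ of them. An equivalent property is
the explosion of the fixation line, the Siegmund dual of the block counting
process \cite{henard}. For the Bolthausen--Sznitman coalescent, Kukla and
M\"ohle \cite{kuklamoehle} analyze both processes explicitly. There the fixation
line is a non-explosive branching process with infinite mean.

In this article merging and branching act on the same process. Blocks are
allowed to split, which leads to the exchangeable fragmentation-coalescence
(EFC) processes of J.~Berestycki \cite{berestycki}. Their block counting
processes also describe the potential ancestors of a sample under
frequency-dependent selection \cite{gcs,fz2}.

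To define them, let $\Delta$ be the set of sequences $u_1\ge u_2\ge\cdots\ge0$
with $|u|:=\sum_iu_i\le1$. A $u$-paintbox acts independently on each of a number
of objects. It puts the object into box $i$ with probability $u_i$ and leaves it
alone with probability $1-|u|$. Let $\Xi\ne0$ be a finite measure on $\Delta$ and
put $\nu(\dd u):=\Xi(\dd u)/\sum_iu_i^2$ on $\Delta\setminus\{0\}$. Let $c\ge0$,
and let $\chi$ be a measure on $\Delta\setminus\{(1,0,\ldots)\}$ with
$\int(1-\sum_iu_i^2)\,\chi(\dd u)<\infty$. The EFC process $(\Pi_t)_{t\ge0}$ is the
Markov process whose restriction $\Pi^{(l)}$ to $\{1,\ldots,l\}$ is, for every
$l$, a Markov chain with the following transitions.
\begin{itemize}
\item Each pair of blocks merges at rate $\Xi(\{0\})$. At rate $\nu(\dd u)$ a
$u$-paintbox is applied to the blocks, and blocks in the same box merge.
\item Each block is split at rate $\chi(\dd u)$ by applying a $u$-paintbox to its
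elements. Each element is detached from its block at rate $c$.
\end{itemize}
We take $\Pi_0$, and hence every $\Pi_t$, to be exchangeable. Let $N_t$ and
$N_t^{(l)}$ be the numbers of blocks of $\Pi_t$ and $\Pi_t^{(l)}$. Throughout we
assume that
\begin{equation}\label{reg}
\rho\ :=\ \int|u|^2\,\nu(\dd u)\ <\ \infty
\qquad\mbox{and}\qquad
\nu(\{u:u_1+\cdots+u_k=1\mbox{ for some }k\})\ =\ 0.
\end{equation}
The first requirement is Limic's regularity condition \cite{limic}. For a
$\Lambda$-coalescent $\rho=\Lambda((0,1])$, and (\ref{reg}) only says that
$\Lambda(\{1\})=0$.

Let $q_{nk}$ be the rate at which mergers turn $n$ blocks into $k<n$ blocks. Then
\begin{equation}\label{phi}
\Phi(n)\ :=\ \sum_{k<n}(n-k)q_{nk}
\ =\ \int_{[0,1]}\frac{nr-1+(1-r)^n}{r^2}\,\Lambda(\dd r),
\end{equation}
where $\Lambda:=\Xi(\{0\})\delta_0+\int\sum_iu_i^2\delta_{u_i}\,\nu(\dd u)$ and the
integrand equals $\binom n2$ at $r=0$. The function $\Phi$ is nondecreasing,
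$\Phi(1)=0$, and $0<\Phi(n)\le\Phi(2)n^2$ for $n\ge2$.

We say that the fragmentation rate is finite if $c=0$ and $\chi(\Delta)<\infty$.
In that case let $\mu(k)$, $k\in\nz\cup\{\infty\}$, be the rate at which an
infinite block splits into $k+1$ blocks. Any finite measure $\mu$ can occur, and
we write $|\mu|$ for its mass. Let $\zeta$ be the limit as $M\to\infty$ of the first
time at which $N_t\ge M$. If $N_0<\infty$, then all blocks are infinite, and up to
time $\zeta$ the process $N$ is the Markov chain with generator $\cC+\cB$, where
$$
\cC f(n)\ :=\ \sum_{k<n}q_{nk}\big(f(k)-f(n)\big),\qquad
\cB f(n)\ :=\ n\sum_{1\le k\le\infty}\mu(k)\big(f(n+k)-f(n)\big).
$$
For monotone $f$ we put $f(\infty):=\lim_nf(n)$.

The behavior of $N$ at $\infty$ was first studied in \cite{berestycki}. Kyprianou,
Pagett, Rogers and Schweinsberg \cite{kprs} determined it for Kingman mergers
when blocks are shattered into singletons, and found a phase transition. For
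Kingman mergers $N$ is a logistic branching process, see Lambert \cite{lambert}
and, for the boundary classification in continuous state space, Foucart
\cite{foucartlog}.

The closest results for multiple mergers concern $\Lambda$-mergers and splits
into infinite blocks. Foucart \cite{foucart} considered, for
$\sum_n1/\Phi(n)<\infty$, the quantities
\begin{equation}\label{theta}
\theta_n\ :=\ \sum_{k\ge1}\frac{n\bar\mu(k)}{\Phi(n+k)},
\qquad\mbox{where }\bar\mu(k):=\mu(\{k,k+1,\ldots,\infty\}).
\end{equation}
He proved that the process comes down from infinity if $\limsup\theta_n<1$ and
stays infinite if $\liminf\theta_n>1$. Foucart and Zhou \cite{fz1} gave sufficient
conditions for explosion and for non-explosion. To our knowledge, neither
property has been characterized in general. One obstacle is that $N$ makes
unbounded jumps in both directions, so that its passage times obey no triangular
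recursion.

Section \ref{test} gives necessary and sufficient conditions for both properties
(Theorem \ref{main}) and applies them to critical cases. Section
\ref{asymptotics} contains the comparison behind this result (Theorem
\ref{comp}) and a limit law for $N_t$ as $t\to0$. All proofs are in Section
\ref{proofs}. Two asymptotic evaluations of sums are deferred to an appendix.

\subsection{The boundary test and applications}\label{test}

Suppose that the fragmentation rate is finite. For $1\le i<j$ let
$a_{ij}:=i\bar\mu(j-i)$ be the rate at which $N$ jumps from $i$ to a state
$\ge j$. Define $\omega_1:=1$, $\sigma_1:=0$ and, for $n\ge2$,
\begin{equation}\label{rec}
\Phi(n)\,\omega_n\ =\ \sum_{i=1}^{n-1}a_{in}\,\omega_i,\qquad\quad
\Phi(n)\,\sigma_n\ =\ 1+\sum_{i=1}^{n-1}a_{in}\,\sigma_i.
\end{equation}
Whenever $\omega$ is used we assume that $\mu\ne0$, so that $\omega_n>0$. The sequence
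$S_n:=\sigma_n/\omega_n$ is then nondecreasing (Lemma \ref{lemI}), with limit
$S_\infty\le\infty$. Put
$$
I\ :=\ \sum_{n\ge1}(S_\infty-S_n)\,\omega_n,\qquad\quad
J\ :=\ \sum_{n\ge1}\sigma_n\ =\ \sum_{n\ge1}S_n\,\omega_n.
$$
These are Feller's two integrals for the scale function $S$ and the speed
measure $\omega$.

\begin{theorem}[Feller test for the block counting process]\label{main}
\ \\
For every EFC process satisfying (\ref{reg}) the following holds.
\begin{enumerate}
\item[a)] Let $N_0<\infty$ and let the fragmentation rate be finite. If
$I<\infty$, then $\me(\zeta)<\infty$. If $I=\infty$, then $\zeta=\infty$ almost surely.
\item[b)] Let $N_0=\infty$. If the fragmentation rate is finite and $J<\infty$,
then $\pr(N_t<\infty)=1$ for every $t>0$. In all other cases, almost surely
$N_t=\infty$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

In the usual terminology the type of the boundary point $\infty$ is therefore as
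follows.
\begin{center}
\begin{tabular}{l|cc}
 & $J<\infty$ (comes down) & $J=\infty$ (stays infinite)\\ \hline
$I<\infty$ (explodes) & regular & exit\\
$I=\infty$ (does not explode) & entrance & natural
\end{tabular}
\end{center}

\begin{remarks}
\begin{enumerate}
\item Iterating (\ref{rec}) gives the explicit series
\begin{equation}\label{series}
J\ =\ \sum_{k\ge0}\ \sum_{2\le n_0<n_1<\cdots<n_k}\ \frac1{\Phi(n_k)}
\prod_{i=0}^{k-1}\frac{n_i\,\bar\mu(n_{i+1}-n_i)}{\Phi(n_i)}.
\end{equation}
The term $k=0$ is Schweinsberg's series, and it is the only term if $\mu=0$.
\item The type of the boundary depends on $\Xi$ only through $\Phi$, also in
critical cases. By part b), the time spent at a regular boundary has Lebesgue
measure zero.
\item Some condition like (\ref{reg}) is needed. Already for $\mu=0$ there are
$\Xi$-coalescents that come down from infinity gradually although $J=\infty$
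\cite{schxi}. Our proofs that $J<\infty$ implies coming down from infinity, and that
$I=\infty$ excludes explosion, are valid for every $\Xi$.
\item For $\Lambda$-mergers, Foucart and Zhou \cite{fz2} relate the type of $\infty$
to the type of the boundary $1$ for the Wright--Fisher process with selective
drift $\sum_k\mu(k)(y^{k+1}-y)$. Wherever their correspondence applies, Theorem
\ref{main} classifies that boundary too.
\end{enumerate}
\end{remarks}

The first corollary recovers Foucart's conditions and slightly sharpens the
second of them.

\begin{corollary}[Conditions in terms of $\theta_n$]\label{cortheta}
If $\sum_{n\ge2}1/\Phi(n)<\infty$ and $\limsup\theta_n<1$, then $J<\infty$. If
$\theta_n\ge1$ for all large $n$, then $J=\infty$.
\end{corollary}

When every split produces infinitely many blocks, the recursion can be solved
for arbitrary $\Phi$.

\begin{corollary}[Splits into infinitely many blocks]\label{corfast}
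If $\mu=\lambda\delta_\infty$, then the process comes down from infinity if and only if
$$
\sum_{n\ge2}\frac1{\Phi(n)}\prod_{j=2}^{n-1}\Big(1+\frac{\lambda j}{\Phi(j)}\Big)\ <\ \infty.
$$
\end{corollary}

\begin{remark}
For $\Phi(n)=\Lambda(\{0\})\binom n2$ this is the condition
$2\lambda<\Lambda(\{0\})$ of \cite{kprs}. At the critical point, additional multiple
mergers can change the answer. Suppose that
$\Phi(n)=\lambda n^2(1+(\kappa+o(1))/\log n)$. Then the product equals
$n(\log n)^{-\kappa+o(1)}$, so the process comes down from infinity for $\kappa>1$ and
stays infinite for $\kappa<1$.
\end{remark}

Now let $\Phi(n)\sim dn^{2-\alpha}$ and $\bar\mu(n)\sim bn^{-\alpha}$ with
$\alpha\in(0,1)$ and $b,d>0$. In this regime Foucart and Zhou \cite{fz1} found an
entrance boundary for $b/d<\sin(\pi\alpha)/\pi$, an exit boundary for
$b/d>1-\alpha$, and a regular boundary strictly in between. At the two thresholds
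the answer depends on second order terms. Let $\Psi$ denote the digamma function.

\begin{corollary}[The two thresholds]\label{corcrit}
Assume that, for some $\kappa\in\rz$,
\begin{equation}\label{second}
\Phi(n)=dn^{2-\alpha}\Big(1+\frac{\kappa+o(1)}{\log n}\Big),\qquad
\bar\mu(n)=bn^{-\alpha}\Big(1+\frac{o(1)}{\log n}\Big).
\end{equation}
\begin{enumerate}
\item[a)] Let $b/d=1-\alpha$. The process comes down from infinity if
$\kappa>\Psi(2-\alpha)-\Psi(1)$ and stays infinite if $\kappa<\Psi(2-\alpha)-\Psi(1)$.
\item[b)] Let $b/d=\sin(\pi\alpha)/\pi$. The process explodes if
$\kappa<\Psi(\alpha)-\Psi(1)$ and does not explode if $\kappa>\Psi(\alpha)-\Psi(1)$.
\end{enumerate}
\end{corollary}

\begin{remark}
The case $\kappa=0$ includes the beta$(\alpha,2-\alpha)$-coalescent. In this case the
process stays infinite at the upper threshold and does not explode at the lower
one. For pure power laws compare \cite{fz1}.
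\end{remark}

\subsection{Asymptotics}\label{asymptotics}

Assume that the fragmentation rate is finite. We replace the mergers by single
deaths with the same mean effect, that is, we replace $\cC$ by
$$
\cD f(n)\ :=\ \Phi(n)\big(f(n-1)-f(n)\big).
$$
Let $Z$ be the minimal Markov chain with generator $\cD+\cB$ and let $\zeta_Z$ be the
time at which it reaches $\infty$. For $m\in\nz$ let $\cB_m$ be defined like $\cB$,
with $f(n+k)$ replaced by $f(n+\min(k,m))$. The chain $Z^m$ with generator
$\cD+\cB_m$ does not explode, since it is dominated by a branching process with
finite mean. A subscript on $\pr$ or $\me$ indicates the initial state.

For $x\in[0,1)$ put $G_t^m(n,x):=\me_n(x^{Z_t^m})$. By Lemma \ref{moments} this is
nonincreasing in $n$ and in $m$, so we may define
$$
G_t^m(\infty,x):=\lim_{n\to\infty}G_t^m(n,x),\qquad
G_t(n,x):=\lim_{m\to\infty}G_t^m(n,x),\quad n\in\nz\cup\{\infty\}.
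$$
With the convention $x^\infty:=0$, each $G_t(n,\cdot)$ is the generating function
of a distribution on $\nz\cup\{\infty\}$.

\begin{theorem}[Comparison with single deaths]\label{comp}
\ \\
Let $N_0=n\in\nz\cup\{\infty\}$. For all $t\ge0$ and $x\in[0,1)$,
$$
0\ \le\ \me(x^{N_t})-G_t(n,x)\ \le\ \rho\int_0^t\pr(N_s<\infty)\,\dd s\ \le\ \rho t.
$$
\end{theorem}

The bound $\rho t$ does not depend on $x$, $n$ or $\mu$. This is why the comparison
remains valid at critical parameter values. The sequence $\sigma$ has a simple
meaning in this setting. Consider the fixation line, i.e.\ the Siegmund dual, of
$Z$ stopped at $1$. From $n-1$ it steps up to $n$ at rate $\Phi(n)$, and it jumps
below $i\in\{2,\ldots,n-1\}$ at rate $a_{in}$. Hence $\sigma_n$ is its mean passage
time from $n-1$ to $n$, and $J$ is its mean explosion time.

Theorem \ref{comp} transfers every small-time limit law from $G_t$ to $N_t$. If
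$\sum_{n\ge2}1/\Phi(n)<\infty$, define
$$
\varphi(n)\ :=\ \sum_{j>n}\frac1{\Phi(j)},\qquad
v(t)\ :=\ \min\{n\in\nz:\varphi(n)\le t\}.
$$

\begin{theorem}[Speed of coming down from infinity]\label{speed}
\ \\
Let $N_0=\infty$. Assume that $\Phi$ is regularly varying with index $1+\beta$, where
$\beta\in(0,1]$, and that $n^2\bar\mu(n)/(\beta\Phi(n))\to\theta\in[0,1)$. Then
$N_t/v(t)\to W^{-1/\beta}$ in distribution as $t\to0$, where $W$ takes values in
$(0,1]$ and has moments
$$
\me(W^k)\ =\ \prod_{j=1}^k\Big(1-\theta\,
\frac{\Gamma(1+\beta)\,\Gamma(1+(j-1)\beta)}{\Gamma(1+j\beta)}\Big),\qquad k\in\nz.
$$
\end{theorem}

\begin{remark}
For $\theta=0$ we have $W=1$, in agreement with the deterministic speed of a
coalescent without fragmentation \cite{bbl,limic}. For $\beta=1$ and $\theta>0$ the
variable $W$ is beta$(1-\theta,\theta)$ distributed.
\end{remark}

\subsection{Proofs}\label{proofs}

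Let $\cM$ be the set of sequences $f(n)=\int y^n\,\tau(\dd y)$, $n\in\nz$, where $\tau$
is a probability measure on $[0,1]$. These sequences are nonincreasing, and
$\cM$ is closed under mixtures and pointwise limits. The proofs combine two
facts: $\cC-\cD$ is bounded on $\cM$, and the semigroup of $Z^m$ preserves $\cM$.
Write $p_y(n):=y^n$.

\begin{lemma}\label{defect}
For $y\in[0,1]$ put $e(n,y):=(\cC-\cD)p_y(n)$. Then $0\le e(n,y)\le\rho y$, and
$e(n,y)\to0$ as $n\to\infty$. The lower bound does not require (\ref{reg}).
\end{lemma}

\begin{proof}
We have $e(n,y)=\sum_{k=1}^{n-1}q_{n,n-k}\,\delta(k)$, where
$$
\delta(k)\ :=\ y^{n-k}-y^n-k(y^{n-1}-y^n)\ =\ \sum_{i=2}^k\delta_i,\qquad
\delta_i\ :=\ (1-y)^2\sum_{j=2}^iy^{n-j}.
$$
Thus $\delta(k)\ge0$ and $\delta(1)=0$. In particular binary mergers do not contribute,
and we may assume $n\ge3$. Since $y^{n-j}$ is nondecreasing in $j$, the average
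$\delta_i/(i-1)$ is nondecreasing in $i$. Therefore $\delta(k)/\binom k2$ is
nondecreasing in $k\ge2$. As $\delta(n-1)\le y$, we obtain
$$
\delta(k)\ \le\ y\,\frac{k(k-1)}{(n-1)(n-2)}.
$$

Apply a $u$-paintbox to $n$ blocks and let $D$ be the number of blocks lost. Then
$D$ is at most the number of blocks that are put into boxes after the first such
block. So $D$ is stochastically dominated by a binomial variable with parameters
$n-1$ and $|u|$. It follows that $\me(\delta(D))\le y|u|^2$, and integrating with
respect to $\nu$ gives $e(n,y)\le\rho y$.

Finally, $e(n,1)=0$. For $y<1$ we use $\delta(D)\le y^{n-D}$. By (\ref{reg}), for
$\nu$-almost every $u$ the number $n-D$ of remaining blocks tends to infinity in
probability. Dominated convergence yields $e(n,y)\to0$.
\end{proof}

The next lemma is a moment duality of the kind used for the Wright--Fisher
process in \cite{gcs,fz2}. It holds for the single death chain because $\Phi$ has
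the form (\ref{phi}).

\begin{lemma}\label{moments}
\begin{enumerate}
\item[a)] The sequence $G_t^m(\cdot,x)$ belongs to $\cM$ and is nonincreasing in $m$.
\item[b)] If $\mu(\infty)=0$, then for all $\varepsilon,t\ge0$ the sequence
$n\mapsto\me_n\big(e^{-\varepsilon\int_0^tZ_s\,\dd s};\,t<\zeta_Z\big)$ belongs to $\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu'$ be a measure with finite support in $\nz$ and let $\varepsilon'\ge0$. Let
$\cB'$ and $Z'$ be defined like $\cB$ and $Z$ with $\mu'$ in place of $\mu$. For
polynomials $h$ and $y\in[0,1]$ put
\begin{align*}
Ah(y)\ :=\ &y(1-y)\int_{[0,1]}\int_0^1(1-z)\,h''(y(1-zr))\,\dd z\,\Lambda(\dd r)\\
&+\Big(\sum_k\mu'(k)(y^{k+1}-y)-\varepsilon'y\Big)h'(y).
\end{align*}
For $y,r>0$, Taylor's formula shows that $y(1-y)$ times the inner integral equals
$$
\frac{1-y}{y}\cdot\frac{h((1-r)y)-h(y)+ryh'(y)}{r^2}.
$$
By (\ref{phi}), $A$ therefore maps the monomial $y^n$ to
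$(\cD+\cB')p_y(n)-\varepsilon'ny^n$.

Moreover, $A$ satisfies the positive maximum principle. At an interior maximum
we have $h'=0$ and $h''\le0$, and the last display is nonpositive. At the endpoints,
$Ah(0)=0$, and $Ah(1)=-\varepsilon'h'(1)\le0$ if $h$ is maximal at $1$. A densely defined
operator on $C[0,1]$ with this property and with $A1=0$ has a solution $Y$ to its
martingale problem for every initial state $x\in[0,1]$
\cite[Chapter 4, Theorem 5.4]{ek}.

The sequence $F_t(n):=\me(Y_t^n)$ belongs to $\cM$ and solves
$\partial_tF_t(n)=(\cD+\cB')F_t(n)-\varepsilon'nF_t(n)$ with $F_0(n)=x^n$. Since $Z'$ does
not explode, $F_{t-s}(Z_s')\exp(-\varepsilon'\int_0^sZ_r'\,\dd r)$, $0\le s\le t$, is a
bounded local martingale. Hence
\begin{equation}\label{dual}
\me_n\Big(x^{Z_t'}e^{-\varepsilon'\int_0^tZ_s'\,\dd s}\Big)\ =\ F_t(n).
\end{equation}

Taking $\cB'=\cB_m$ and $\varepsilon'=0$ shows that $G_t^m(\cdot,x)\in\cM$. On
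nonincreasing sequences $\cB_{m+1}\le\cB_m$. So $G^m_{t-s}(Z_s^{m+1},x)$ is a
supermartingale, and $G_t^{m+1}\le G_t^m$.

For b) take $x=1$, let $\mu'$ be the restriction of $\mu$ to $\{1,\ldots,m\}$, and let
$\varepsilon'=\varepsilon+\bar\mu(m+1)$. Then (\ref{dual}) is the expectation in b),
restricted to the event that $Z$ makes no jump larger than $m$ up to time $t$. Now
let $m\to\infty$.
\end{proof}

\begin{proof} (of Theorem \ref{comp})
Fix $t$, $x$ and $m$, and put $f_s:=G_{t-s}^m(\cdot,x)\in\cM$. For a partition $\xi$ of
$\{1,\ldots,l\}$ let $\cF f(\xi)$ be the fragmentation part of the generator of
$\Pi^{(l)}$, applied to $f$ of the number of blocks. Dynkin's formula for the finite
chain $\Pi^{(l)}$ reads
\begin{equation}\label{dynkin}
\me\big(x^{N_t^{(l)}}\big)-\me\big(G_t^m(N_0^{(l)},x)\big)\ =\ \int_0^t\me(R_s^{(l)})\,\dd s,
\end{equation}
where
$$
R_s^{(l)}\ :=\ (\cC-\cD)f_s(N_s^{(l)})+\cF f_s(\Pi_s^{(l)})-\cB_mf_s(N_s^{(l)}).
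$$

For the lower bound let $m\ge l$. A split that would add $k$ blocks to an infinite
block adds at most $\min(k,m)$ blocks to $\Pi^{(l)}$. Since $f_s$ is nonincreasing,
$\cF f_s(\Pi_s^{(l)})\ge\cB_mf_s(N_s^{(l)})$. Together with Lemma \ref{defect} this
gives $R_s^{(l)}\ge0$. Hence $\me(x^{N_t^{(l)}})\ge G_t^m(n,x)\ge G_t(n,x)$, and we let
$l\to\infty$.

For the upper bound keep $m$ fixed. We have
$|\cB_mp_y(i)|\le m|\mu|\,iy^i(1-y)\le m|\mu|$, and $iy^i(1-y)\to0$ as $i\to\infty$. By
this and Lemma \ref{defect}, for every $f\in\cM$,
$$
(\cC-\cD)f\le\rho,\qquad|\cB_mf|\le m|\mu|,\qquad
\lim_{i\to\infty}(\cC-\cD)f(i)=\lim_{i\to\infty}\cB_mf(i)=0.
$$
Since $\cF f_s\le0$, it follows that $R_s^{(l)}\le\rho+m|\mu|$, and that
$\limsup_lR_s^{(l)}\le0$ on $\{N_s=\infty\}$.

On $\{N_s=i\}$ with $i<\infty$, all blocks of the exchangeable partition $\Pi_s$ are
almost surely infinite. Thus $\cF f_s(\Pi_s^{(l)})\to\cB f_s(i)\le\cB_mf_s(i)$, and
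$\limsup_lR_s^{(l)}\le\rho$. Fatou's lemma applied to (\ref{dynkin}) gives
$\me(x^{N_t})-G_t^m(n,x)\le\rho\int_0^t\pr(N_s<\infty)\,\dd s$. Let $m\to\infty$.
\end{proof}

We turn to the explosion of $Z$. Recursions for chains that are skip-free in one
direction are classical, see for example Chen \cite{chen}. The short derivations
in Lemmas \ref{lemI} and \ref{lemJ} are included for completeness. For any of our
chains, $T_M^+$ and $T_k^-$ denote the first times at which it is $\ge M$ and
$\le k$ respectively.

\begin{lemma}\label{lemI}
The sequence $S$ is nondecreasing and $I=\me_1(\zeta_Z)$. If $I=\infty$, then
$\mu(\infty)=0$ and $\zeta_Z=\infty$ almost surely from every initial state.
\end{lemma}

\begin{proof}
Start $Z$ at $1$ and let $g_n$ be the expected time spent at $n$ before $T_M^+$. This
is finite because $\mu\ne0$, and $g_M=0$. Let $2\le n\le M$. Up to time $T_M^+$, the
number of jumps from below $n$ to a state $\ge n$ exceeds the number of steps from
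$n$ to $n-1$ by exactly one. Taking expectations,
$$
\sum_{i<n}a_{in}\,g_i-\Phi(n)\,g_n\ =\ 1.
$$
By (\ref{rec}) and induction, $g_n=g_1\omega_n-\sigma_n$. The condition $g_M=0$ gives
$g_1=S_M$, so $g_n=(S_M-S_n)\omega_n$. As $g_n\ge0$, the sequence $S$ is nondecreasing.
Summing over $n<M$ and letting $M\to\infty$ yields $\me_1(\zeta_Z)=I$.

If $\mu(\infty)>0$, then $\me_1(\zeta_Z)\le1/\mu(\infty)$. Now let $\mu(\infty)=0$ and suppose
that $Z$ explodes with positive probability from some state. By irreducibility
$p:=\pr_1(\zeta_Z\le t)>0$ for some $t$. Lemma \ref{moments} b) with $\varepsilon=0$ shows
that $\pr_n(\zeta_Z\le t)\ge p$ for all $n$. The Markov property gives $I\le t/p$.
\end{proof}

\begin{proof} (of Theorem \ref{main} a))
If $\mu(\infty)>0$, then both $I$ and $\me(\zeta)$ are at most $1/\mu(\infty)$. So assume
that $\mu(\infty)=0$.

\vspace{2mm}

{\bf Part 1.} (Explosion) Let $I<\infty$. Integrating Lemma \ref{moments} b) over
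$t$, with $\varepsilon=0$, gives $\me_n(\zeta_Z)=\int y^n\,\tau(\dd y)$ for a measure $\tau$ on
$(0,1]$ with $\int y\,\tau(\dd y)=I$. By first step analysis, $\cD+\cB$ maps this
sequence to the constant $-1$. The same is true for
$$
h(n)\ :=\ \int_{(0,1)}y^n\,\tau(\dd y),
$$
which differs from it by a constant. In particular $h$ is not identically zero, so
it is positive and strictly decreasing.

By Lemma \ref{defect} and dominated convergence,
$$
(\cC+\cB)h(n)\ =\ -1+\int_{(0,1)}e(n,y)\,\tau(\dd y)\ \to\ -1,\qquad n\to\infty.
$$
Choose $k$ such that $(\cC+\cB)h(n)\le-1/2$ for $n>k$. Apply Dynkin's formula to $N$
up to time $\min(T_k^-,T_M^+)$ and let $M\to\infty$. For $n>k$ this gives
$$
\me_n\big(\min(T_k^-,\zeta)\big)\ \le\ 2h(k+1),\qquad
\pr_n(T_k^-<\zeta)\ \le\ \frac{h(k+1)}{h(k)}\ <\ 1.
$$
The chain leaves the finite set $\{1,\ldots,k\}$ in a time with bounded mean, and the
number of its returns to this set before $\zeta$ has a geometric tail. By the strong
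Markov property $\me(\zeta)<\infty$.

\vspace{2mm}

{\bf Part 2.} (Non-explosion) Let $I=\infty$, so that $Z$ does not explode. For
$\varepsilon>0$ the sequence
$$
f(n)\ :=\ \int_0^\infty e^{-t}\,\me_n\big(e^{-\varepsilon\int_0^tZ_s\,\dd s}\big)\,\dd t
$$
belongs to $\cM$ by Lemma \ref{moments} b). First step analysis gives
$(\cD+\cB)f(n)=(1+\varepsilon n)f(n)-1$. Since $\cB f\le0$,
$$
f(n-1)-f(n)\ \ge\ \frac{\varepsilon nf(\infty)-1}{\Phi(n)},\qquad n\ge2.
$$
The left hand side is summable and $\Phi(n)\le\Phi(2)n^2$. Hence $f(\infty)=0$.

By Lemma \ref{defect}, $(\cC+\cB)f\ge(\cD+\cB)f\ge f-1$. So $e^{-t}(1-f(N_t))$,
stopped at $T_M^+$, is a supermartingale. It follows that
$(1-f(M))\,\me_n(e^{-T_M^+})\le1-f(n)$, and letting $M\to\infty$ gives
$\me_n(e^{-\zeta})\le1-f(n)$. The right hand side tends to $0$ as $\varepsilon\to0$,
because $Z$ does not explode.
\end{proof}

We next study $J$. Let $f$ be bounded and nonincreasing, with decrements
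$d(j):=f(j-1)-f(j)$. Then
\begin{equation}\label{decr}
(\cD+\cB)f(n)\ =\ \Phi(n)\,d(n)-\sum_{j>n}a_{nj}\,d(j),\qquad n\ge2.
\end{equation}
For $\cB_m$ the same identity holds with the sum restricted to $j\le n+m$.

For a nonnegative sequence $w$ and $n\ge2$ define
$$
d_w(n)\ :=\ \sum_{k\ge0}\ \sum_{n=n_0<n_1<\cdots<n_k}\ \frac{w(n_k)}{\Phi(n_k)}
\prod_{i=0}^{k-1}\frac{a_{n_in_{i+1}}}{\Phi(n_i)}.
$$
This sequence solves
\begin{equation}\label{volterra}
\Phi(n)\,d(n)\ =\ w(n)+\sum_{j>n}a_{nj}\,d(j).
\end{equation}
By iteration, any $d\ge0$ that satisfies (\ref{volterra}) with `$\ge$' for all $n>k$
dominates $d_w$ on $\{k+1,k+2,\ldots\}$. Grouping the terms by $n_k$ instead of $n_0$
and using (\ref{rec}) shows that
\begin{equation}\label{transpose}
\sum_{n\ge2}d_w(n)\ =\ \sum_{n\ge2}w(n)\,\sigma_n.
\end{equation}
Write $d_1$ for the case $w\equiv1$. Then (\ref{transpose}) is (\ref{series}). Since
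$\Phi(n)d_1(n)\le1+n|\mu|\sum_{j>n}d_1(j)$, downward induction shows that $J<\infty$ as
soon as $\sum_{n>k}d_1(n)<\infty$ for one $k$.

\begin{lemma}\label{lemJ}
If $J=\infty$, then $G_t(\infty,x)=0$ for all $t\ge0$ and $x\in[0,1)$. If $J<\infty$, then
$G_t(\infty,x)\to1$ as $x\uparrow1$ for every $t>0$.
\end{lemma}

\begin{proof}
Let $J=\infty$ and fix $k$. For the chain $Z^m$ put $F_m(n):=\me_n(e^{-T_k^-})$. This is
nonincreasing in $n$, because $Z^m$ moves down by unit steps. For $n>k$ we have
$(\cD+\cB_m)F_m(n)=F_m(n)\ge F_m(\infty)$.

Let $d_1^m$ be defined like $d_1$ with $a_{ij}$ replaced by $a_{ij}1_{\{j\le i+m\}}$. By
(\ref{decr}) and the domination property, the decrements of $F_m$ are at least
$F_m(\infty)d_1^m(n)$ for $n>k$. Thus $F_m(\infty)\sum_{n>k}d_1^m(n)\le1$ whenever
$F_m(\infty)>0$. As $m\to\infty$ the sum increases to $\sum_{n>k}d_1(n)=\infty$, so
$F_m(\infty)\to0$. From $G_t^m(n,x)\le x^k+e^tF_m(n)$ we get $G_t(\infty,x)\le x^k$, and $k$
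is arbitrary.

Now let $J<\infty$. Choose a nondecreasing sequence $w$ with $w(1)=0$, $w(n)>0$ for
$n\ge2$, $w(n)\to\infty$ and $\sum_nw(n)\sigma_n<\infty$. By (\ref{transpose}) the sequence
$V(n):=\sum_{j>n}d_w(j)$ is bounded. By (\ref{decr}) and (\ref{volterra}) we have
$(\cD+\cB_m)V(n)\ge w(n)$ for $n\ge2$, while $(\cD+\cB_m)V(1)\ge-|\mu|V(1)$. Dynkin's
formula gives
$$
\me_n\int_0^tw(Z_s^m)\,\dd s\ \le\ C_t\ :=\ V(1)(1+|\mu|t)
$$
for all $m$ and $n$. By Markov's inequality,
$\int_0^tG_s^m(\infty,x)\,\dd s\ge x^k(t-C_t/w(k))$ for $k\ge2$.

For $s\le t$ we have $G_t^m(n,x)=\me_n(G_s^m(Z^m_{t-s},x))\ge G_s^m(\infty,x)$. So
$G_s^m(\infty,x)$ is nondecreasing in $s$, and
$$
G_t(\infty,x)\ \ge\ x^k\Big(1-\frac{C_t}{t\,w(k)}\Big).
$$
Let $x\uparrow1$ and then $k\to\infty$.
\end{proof}

\begin{proof} (of Theorem \ref{main} b))
If the fragmentation rate is finite and $J<\infty$, the claim follows from Lemma
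\ref{lemJ} and the lower bound in Theorem \ref{comp} by letting $x\uparrow1$. The
remaining cases are treated in two parts. We use the sequence $f(n):=2^{-n}$. By
Lemma \ref{defect},
\begin{equation}\label{cf}
\cC f(n)\ =\ \Phi(n)2^{-n}+e(n,1/2)\ \to\ 0,\qquad n\to\infty.
\end{equation}

{\bf Part 1.} (Almost all times) We show that $p(t):=\pr(N_t<\infty)$ vanishes for
almost every $t$. If the fragmentation rate is finite and $J=\infty$, then Lemma
\ref{lemJ} and Theorem \ref{comp} with $x\uparrow1$ give
$p(t)\le\rho\int_0^tp(s)\,\dd s$. Gronwall's lemma yields $p\equiv0$.

Suppose that the fragmentation rate is infinite. The rate $r(j)$ at which a block
with $j$ elements is split then increases to infinity with $j$. A partition of
$\{1,\ldots,l\}$ with at most $K$ blocks has a block with at least $\lceil l/K\rceil$
elements. Dynkin's formula for $f(N^{(l)})$ therefore gives
$$
2^{-K-1}\,r(\lceil l/K\rceil)\int_0^t\pr(N_s^{(l)}\le K)\,\dd s\ \le\ 1+t\sup_n\cC f(n).
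$$
Since $N_s^{(l)}\le N_s$, letting $l\to\infty$ shows that
$\int_0^t\pr(N_s\le K)\,\dd s=0$ for all $K$ and $t$.

\vspace{2mm}

{\bf Part 2.} (All times) Fix $k<K$ and $t>0$. Suppose that $N_s\le k$ for some
$s\le t$. Then for every $l$, either $N_0^{(l)}\le k$, or $N^{(l)}$ enters
$\{1,\ldots,k\}$ by a merger during $(0,t]$. The total merger rate in any state
$n\le K$ is at most $\Phi(K)$. So the probability in question is at most
$$
\pr(N_0^{(l)}\le k)+\Phi(K)\int_0^t\pr(N_s^{(l)}\le K)\,\dd s
+t\sup_{n>K}\sum_{i\le k}q_{ni}.
$$
The first two terms vanish as $l\to\infty$, by $N_0=\infty$ and Part 1. For $n>k$ we have
$\sum_{i\le k}q_{ni}\le2^{k+1}\cC f(n)$, so by (\ref{cf}) the third term vanishes as
$K\to\infty$.
\end{proof}

\begin{proof} (of Corollary \ref{cortheta})
We have $\sum_{j>n}a_{nj}/\Phi(j)=\theta_n$. Suppose that $\theta_n\le\theta<1$ for all
$n>n_*$. By induction, the $k$th term in the definition of $d_1(n)$ is at most
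$\theta^k/\Phi(n)$ for $n>n_*$. So $\sum_{n>n_*}d_1(n)<\infty$, and hence $J<\infty$. If
$\theta_n\ge1$ for all $n>n_*$, then every term is at least $1/\Phi(n)$, and $J=\infty$.
\end{proof}

\begin{proof} (of Corollary \ref{corfast})
Here $a_{in}=\lambda i$. By (\ref{rec}), $\Phi(2)\sigma_2=1$ and
$\Phi(n+1)\sigma_{n+1}=(\Phi(n)+\lambda n)\sigma_n$ for $n\ge2$. Hence the series in the
statement equals $J$.
\end{proof}

\begin{proof} (of Corollary \ref{corcrit})
For sequences $U=(U_n)_{n\ge2}$ define
\begin{equation}\label{L}
(LU)_n\ :=\ U_n-\sum_{j=2}^{n-1}\frac{a_{jn}}{\Phi(j)}\,U_j.
\end{equation}
Put $\hat\sigma_n:=\Phi(n)\sigma_n$ and $\hat\omega_n:=\Phi(n)\omega_n$. By (\ref{rec}),
$(L\hat\sigma)_n=1$ and $(L\hat\omega)_n=\bar\mu(n-1)>0$. Induction on $n$ gives two
comparison rules.
\begin{enumerate}
\item[(i)] If $LU\le LV$, then $U\le V$. In particular, if $LU$ is bounded above, then
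$U\le C\hat\sigma$ for some constant $C$.
\item[(ii)] If $V>0$ and $0\le(LU)_n\le(LV)_n$ for all large $n$, then $U\le CV$ for
some constant $C$.
\end{enumerate}

a) Put $\gamma:=\Psi(2-\alpha)-\Psi(1)$ and $U_n:=n^{1-\alpha}(\log n)^q$. By Lemma
\ref{kernel} in the appendix,
$$
(LU)_n\ =\ (\kappa+q\gamma+o(1))\,n^{1-\alpha}(\log n)^{q-1}.
$$
If $\kappa>\gamma$, choose $q<-1$ with $\kappa+q\gamma>0$. Then $\hat\sigma\le CU$ by (ii). So
$\sigma_n=O((\log n)^q/n)$ and $J<\infty$. If $\kappa<\gamma$, choose $q=-1$. Then
$U\le C\hat\sigma$ by (i). So $\sigma_n$ is at least a positive multiple of $1/(n\log n)$,
and $J=\infty$.

b) Put $\gamma:=\Psi(1)-\Psi(\alpha)$ and $U^{(q)}_n:=(\log n)^q$. By Lemma \ref{kernel},
$$
(LU^{(q)})_n\ =\ (\kappa+q\gamma+o(1))\,(\log n)^{q-1}.
$$
By (ii), $\hat\omega\le CU^{(q)}$ for every $q$ with $\kappa+q\gamma>0$. Hence
$\sum_n\omega_n<\infty$, and $I<\infty$ if and only if $S_\infty<\infty$.

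If $\kappa>-\gamma$, we can take such a $q$ with $q<1$. Also $U^{(1)}\le C\hat\sigma$ by (i).
Therefore $S_n=\hat\sigma_n/\hat\omega_n\to\infty$.

If $\kappa<-\gamma$, then $(LU^{(1)})_n$ has a negative limit. Since $L\hat\omega>0$, there are
$C,\varepsilon>0$ with $L(C\hat\omega-U^{(1)})\ge\varepsilon=L(\varepsilon\hat\sigma)$. By (i),
$\varepsilon\hat\sigma\le C\hat\omega$, so $S_\infty<\infty$.
\end{proof}

The last proof uses a moment recursion that is familiar from self-similar Markov
processes, see Bertoin and Yor \cite{bertoinyor}. We apply it to the comparison
chain, because for $N_t$ rare large mergers could dominate the moments.

\begin{proof} (of Theorem \ref{speed})
For real $p\ge1$ put
$$
c_p\ :=\ \theta\,\frac{\Gamma(1+\beta)\,\Gamma(1+(p-1)\beta)}{\Gamma(1+p\beta)}.
$$
Lemma \ref{rv} in the appendix shows that $0\le c_p\le c_1=\theta$ and that
$\theta_n\to\theta$. So $J<\infty$ by Corollary \ref{cortheta}. By Lemma \ref{lemJ}, for
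$t>0$ the function $G_t(\infty,\cdot)$ is the generating function of an $\nz$-valued
random variable $X_t$. Put $M_p(t):=\me(\varphi(X_t)^p)$ for $p\ge0$.

By Karamata's theorem $\varphi$ is regularly varying with index $-\beta$. For $p\ge1$
the decrements of $\varphi^p$ are $(p+o(1))\varphi(j)^{p-1}/\Phi(j)$. Thus (\ref{decr})
and Lemma \ref{rv} give
\begin{equation}\label{genphi}
(\cD+\cB)\varphi^p(n)\ =\ p\,(1-c_p+o(1))\,\varphi(n)^{p-1},\qquad n\to\infty.
\end{equation}
They also show that $|(\cD+\cB_m)\varphi^p|\le C\varphi^{p-1}$, uniformly in $m$.

In Dynkin's formula for $\varphi(Z^m_t)^p$ let first the initial state and then $m$ tend
to infinity. At each positive time the distributions converge in total variation,
because the limiting generating functions are proper. We obtain
$$
M_p(t)\ =\ \int_0^t\me\big((\cD+\cB)\varphi^p(X_s)\big)\,\dd s.
$$
By induction $M_p(t)=O(t^p)$ for integers $p$, and by Jensen's inequality this holds
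for all $p\ge0$. For every $\varepsilon>0$ the error term in (\ref{genphi}) is at most
$\varepsilon\varphi^{p-1}+C_\varepsilon\varphi^p$ in absolute value. Hence
\begin{equation}\label{momrec}
M_p(t)\ =\ p\,(1-c_p)\int_0^tM_{p-1}(s)\,\dd s+o(t^p),\qquad t\to0.
\end{equation}

Induction gives $M_k(t)/t^k\to\prod_{j=1}^k(1-c_j)\le1$ for $k\in\nz$. By the method of
moments, $\varphi(X_t)/t$ converges in distribution, and with all positive moments, to
a $[0,1]$-valued variable $W$ with the stated moments. For real $p>1$,
(\ref{momrec}) now gives $\me(W^p)=(1-c_p)\me(W^{p-1})$. Letting $p\downarrow1$ we get
$1-\theta=(1-\theta)\pr(W>0)$. So $W>0$ almost surely.

Since $\varphi(v(t))\sim t$ and $\varphi$ is monotone and regularly varying,
$X_t/v(t)\to W^{-1/\beta}$ in distribution. Theorem \ref{comp} with $x=e^{-\lambda/v(t)}$,
$\lambda>0$, shows that the Laplace transforms of $N_t/v(t)$ and $X_t/v(t)$ differ by at
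most $\rho t$.
\end{proof}

\subsection{Appendix}

Let ${\rm B}$ denote the beta function.

\begin{lemma}\label{kernel}
Assume (\ref{second}). Let $p\ge0$, $q\in\rz$ and $U_n:=n^p(\log n)^q$. Then the
operator (\ref{L}) satisfies, as $n\to\infty$,
$$
\frac{(LU)_n}{U_n}\ =\ 1-\frac bd\,{\rm B}(p+\alpha,1-\alpha)
\Big(1-\frac{\kappa+q\,(\Psi(p+1)-\Psi(p+\alpha))+o(1)}{\log n}\Big).
$$
In particular, $(b/d){\rm B}(p+\alpha,1-\alpha)=1$ for $p=1-\alpha$ if $b/d=1-\alpha$, and for
$p=0$ if $b/d=\sin(\pi\alpha)/\pi$.
\end{lemma}

\begin{proof}
In the sum in (\ref{L}), the terms with $j\le\sqrt n$ or $n-j\le\sqrt n$ contribute
$O(n^{-\varepsilon})U_n$ for some $\varepsilon>0$. For the other terms put $z:=j/n$. Then
$\log j=\log n+\log z\ge\frac12\log n$, and (\ref{second}) gives, uniformly in $j$,
$$
\frac{a_{jn}U_j}{\Phi(j)U_n}\ =\ \frac b{dn}\,z^{p+\alpha-1}(1-z)^{-\alpha}
\Big(1+\frac{q\log z-\kappa+o(1)}{\log n}+O\Big(\frac{1+\log^2z}{\log^2n}\Big)\Big).
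$$
The resulting Riemann sums differ from the corresponding integrals over $(0,1)$ by
$O(n^{-\varepsilon})$, after decreasing $\varepsilon$ if necessary. The claim follows from
$$
\int_0^1z^{p+\alpha-1}(1-z)^{-\alpha}\log z\,\dd z
\ =\ {\rm B}(p+\alpha,1-\alpha)\big(\Psi(p+\alpha)-\Psi(p+1)\big).
$$
\end{proof}

\begin{lemma}\label{rv}
Under the assumptions of Theorem \ref{speed}, for every $p\ge1$,
$$
\lim_{n\to\infty}\sum_{k\ge1}\frac{n\bar\mu(k)}{\Phi(n+k)}
\Big(\frac{\varphi(n+k)}{\varphi(n)}\Big)^{p-1}
\ =\ \beta\theta\int_0^\infty\frac{z^{\beta-1}}{(1+z)^{1+p\beta}}\,\dd z\ =\ c_p.
$$
\end{lemma}

\begin{proof}
The term $k=1$ is $O(n/\Phi(n))$ and tends to zero. For $k\ge2$ write
$\bar\mu(k)=t_k\Phi(k)/k^2$, where $t_k\to\beta\theta$. With $z:=k/n$, the $k$th term is $1/n$
times
$$
t_k\,z^{-2}\,\frac{\Phi(k)}{\Phi(n+k)}\Big(\frac{\varphi(n+k)}{\varphi(n)}\Big)^{p-1}.
$$
By regular variation this converges to $\beta\theta z^{\beta-1}(1+z)^{-1-p\beta}$ when $k/n$
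tends to a positive limit $z$. By monotonicity and Potter's bounds
\cite[Theorem 1.5.6]{bgt} it is at most $C\min(z^{\beta/2-1},z^{-2})$. Dominated
convergence gives the first equality. The integral equals
${\rm B}(\beta,1+(p-1)\beta)$, which gives the second.
\end{proof}

\begin{thebibliography}{99}
\bibitem{berestycki} Berestycki, J. (2004) Exchangeable fragmentation-coalescence
processes and their equilibrium measures. {\em Electron. J. Probab.} {\bf 9}, 770--824.
\bibitem{bbl} Berestycki, J., Berestycki, N. and Limic, V. (2010) The
$\Lambda$-coalescent speed of coming down from infinity. {\em Ann. Probab.} {\bf 38},
207--233.
\bibitem{bertoinyor} Bertoin, J. and Yor, M. (2002) On the entire moments of
self-similar Markov processes and exponential functionals of L\'evy processes.
{\em Ann. Fac. Sci. Toulouse Math.} {\bf 11}, 33--45.
\bibitem{bgt} Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987) {\em Regular
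Variation}. Cambridge University Press.
\bibitem{chen} Chen, M.-F. (2004) {\em From Markov Chains to Non-Equilibrium
Particle Systems}. Second edition. World Scientific.
\bibitem{ek} Ethier, S.N. and Kurtz, T.G. (1986) {\em Markov Processes:
Characterization and Convergence}. Wiley.
\bibitem{foucartlog} Foucart, C. (2019) Continuous-state branching processes with
competition: duality and reflection at infinity. {\em Electron. J. Probab.} {\bf 24}.
\bibitem{foucart} Foucart, C. (2022) A phase transition in the coming down from
infinity of simple exchangeable fragmentation-coagulation processes. {\em Ann. Appl.
Probab.} {\bf 32}, 632--664.
\bibitem{fz1} Foucart, C. and Zhou, X. (2022) On the explosion of the number of
fragments in simple exchangeable fragmentation-coagulation processes. {\em Ann. Inst.
H. Poincar\'e Probab. Statist.} {\bf 58}, 1182--1207.
\bibitem{fz2} Foucart, C. and Zhou, X. (2023) On the boundary classification of
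$\Lambda$-Wright--Fisher processes with frequency-dependent selection. {\em Ann. H.
Lebesgue} {\bf 6}, 493--539.
\bibitem{gcs} Gonz\'alez Casanova, A. and Span\`o, D. (2018) Duality and fixation in
$\Xi$-Wright--Fisher processes with frequency-dependent selection. {\em Ann. Appl.
Probab.} {\bf 28}, 250--284.
\bibitem{henard} H\'enard, O. (2015) The fixation line in the $\Lambda$-coalescent.
{\em Ann. Appl. Probab.} {\bf 25}, 3007--3032.
\bibitem{kuklamoehle} Kukla, J. and M\"ohle, M. (2016) On the block counting process
and the fixation line of the Bolthausen--Sznitman coalescent. arXiv:1604.04514.
\bibitem{kprs} Kyprianou, A.E., Pagett, S.W., Rogers, T. and Schweinsberg, J. (2017)
A phase transition in excursions from infinity of the ``fast''
fragmentation-coalescence process. {\em Ann. Probab.} {\bf 45}, 3829--3849.
\bibitem{lambert} Lambert, A. (2005) The branching process with logistic growth.
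{\em Ann. Appl. Probab.} {\bf 15}, 1506--1535.
\bibitem{limic} Limic, V. (2010) On the speed of coming down from infinity for
$\Xi$-coalescent processes. {\em Electron. J. Probab.} {\bf 15}, 217--240.
\bibitem{pitman} Pitman, J. (1999) Coalescents with multiple collisions. {\em Ann.
Probab.} {\bf 27}, 1870--1902.
\bibitem{sagitov} Sagitov, S. (1999) The general coalescent with asynchronous mergers
of ancestral lines. {\em J. Appl. Probab.} {\bf 36}, 1116--1125.
\bibitem{schcdi} Schweinsberg, J. (2000) A necessary and sufficient condition for the
$\Lambda$-coalescent to come down from infinity. {\em Electron. Comm. Probab.} {\bf 5},
1--11.
\bibitem{schxi} Schweinsberg, J. (2000) Coalescents with simultaneous multiple
collisions. {\em Electron. J. Probab.} {\bf 5}, no.~12, 1--50.
\end{thebibliography}
\end{document}
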